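\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}
\centerline{\large\bf Lorenz attractors in the extended Lorenz and Shimizu--Morioka}
\centerline{\large\bf models: an analytic proof without a small parameter}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the extended Lorenz model has a Lorenz attractor, for an open set of values of the other two
parameters, at every value $B\geq0$ of the coefficient of the cubic term. This was known for sufficiently
large $B$, by a perturbation argument, and for the Shimizu--Morioka system ($B=0$), by a computer-assisted
proof. Our proof uses no computer assistance. We find a homoclinic butterfly with zero saddle value by shooting,
and bound its separatrix value by differential inequalities, so that a Shilnikov criterion applies.
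Negative $B$ close to $0$ or to $-1/3$ are covered as well. As a consequence, the existence of discrete Lorenz
attractors near a codimension-3 bifurcation of three-dimensional H\'enon-like maps no longer depends on
rigorous numerics.
\end{abstract}

\section{Introduction}

This paper deals with the extended Lorenz model
\begin{equation}\label{sysB}
\dot X=Y,\qquad \dot Y=X-\lambda Y-XZ-BX^3,\qquad \dot Z=-\alpha(Z-X^2),
\end{equation}
which arises as a normal form for several codimension-3 bifurcations \cite{SST93}. At $B=0$ it is, up to a scaling,
the Shimizu--Morioka system. For $B>0$, a scaling of $X$ and $Y$ turns it into
\begin{equation}\label{sysb}
\dot X=Y,\qquad \dot Y=X-\lambda Y-XZ-X^3,\qquad \dot Z=-\alpha Z+\beta X^2,
\end{equation}
with $\beta=\alpha/B$.

The numerical study \cite{SST93} indicates that for each $B>-1/3$ system (\ref{sysB}) has a Lorenz attractor in
some region of the $(\alpha,\lambda)$-plane. As far as we know, this has been proved in two cases.
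Ovsyannikov and Turaev \cite{OT} treated sufficiently small $\beta$, that is, sufficiently large $B$, by an expansion
near an integrable limit. Capi\'nski, Turaev and Zgliczy\'nski \cite{CTZ} treated $B=0$ (hence also small $|B|$)
by rigorous numerics. Tucker's proof \cite{Tucker} for the classical Lorenz equations is computer-assisted too.
See \cite{KKST} for related results on a $\mathbb Z_4$-symmetric normal form, and \cite{KKSS} for a recent
numerical study of the Shimizu--Morioka system.

We remove the smallness of $\beta$ from the main theorem of \cite{OT}, and we give the analytic proof for the
Shimizu--Morioka system which was asked for there.

\begin{thm}\label{thm:main}
There is $\delta>0$ with the following property. Fix any $\beta>0$ in system $(\ref{sysb})$, or any
$$B\in(-\tfrac13,-\tfrac13+\delta)\cup(-\delta,+\infty)$$
in system $(\ref{sysB})$. Then at some point of the $(\alpha,\lambda)$-plane the system has a homoclinic butterfly
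with zero saddle value and with separatrix value $0<A<2$. This point lies in the closure of an open subset
$V_{LA}$ of the plane where the system has an orientable Lorenz attractor.
\end{thm}

The theorem does not cover the whole range suggested by \cite{SST93}. The existence of the butterfly and the
inequality $A>0$ are proved below for every $B>-1/3$, but the inequality $A<2$ remains unproved for
$B\in[-1/3+\delta,-\delta]$. We do not estimate $\delta$, and we claim nothing about the classical Lorenz equations.

The general plan, to verify a Shilnikov criterion at a butterfly with zero saddle value, is that of
\cite{R89,TT11,OT,CTZ}. Shooting is a standard way to find loops in Lorenz-like systems \cite{Bel84,HT,LMKM,BBS};
for $B=0$ the butterfly with zero saddle value was found analytically by Tigan and Turaev \cite{TT11}.
The new part is the estimate of $A$ along a loop which is not known explicitly. We choose a loop on which
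$\dot X/X$ is monotone and take this quantity as the independent variable. Comparison arguments of the kind used
for cooperative systems \cite{Smith} then confine the loop between two explicit curves. An exact identity expresses
$A$ through a weighted average of an infinitesimal area along the loop, and the growth of this average is
controlled by one Riccati equation. What remains is a short list of polynomial inequalities, which can be
checked by hand.

The criterion is recalled in \S~\ref{sect:crit}. Theorem~\ref{thm:main} is proved in \S~\ref{sect:main}, and
\S~\ref{sect:hen} contains the application to H\'enon-like maps.

\section{The Shilnikov criterion}\label{sect:crit}

Consider a smooth system in $\mathbb R^3$ with the symmetry $(X,Y,Z)\mapsto(-X,-Y,Z)$. Let the origin $O$ be a saddle
with eigenvalues $\gamma>0>\lambda_1>\lambda_2$, where $\lambda_1$ corresponds to the $Z$-axis. The {\em saddle value}
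is $\gamma+\lambda_1$, and the {\em saddle index} is $\nu=|\lambda_1|/\gamma$. The unstable separatrices $\Gamma_\pm$ form
a {\em homoclinic butterfly} if they return to $O$ tangent to the $Z$-axis.

For systems close to one with a butterfly, the return map to a cross-section near $O$ can be written as
$(\xi_1,\xi_2)\mapsto(f_1,f_2)$, where
\begin{equation}\label{ret}
f_1=\big(\mu+A|\xi_1|^\nu+o(|\xi_1|^\nu)\big)\,{\rm sign}\,\xi_1;
\end{equation}
see \cite[\S~13.8]{book} and \cite[\S~2]{OT}. The line $\xi_1=0$ lies in $W^s_{loc}(O)$, and $\mu$ measures the splitting
of the loops. After its return, $\Gamma_+$ leaves a neighbourhood of $O$ along $\Gamma_+$ if $\mu>0$ and along
$\Gamma_-$ if $\mu<0$. The coefficient $A$ is the {\em separatrix value}.

For a butterfly with $\nu=1$, the number $A$ is found as follows \cite{R89,TT11,OT}. Let $e_0,e_1$ be eigenvectors for
$\gamma,\lambda_1$. The variational equation along the loop induces a linear equation for bivectors. Exactly one of its
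solutions tends to $e_0\wedge e_1$ as $t\to-\infty$, and this solution tends to $A\,e_0\wedge e_1$ as $t\to+\infty$.

We understand the Lorenz attractor in the sense of Afraimovich, Bykov and Shilnikov \cite{ABS77,ABS82}. This means that
the return map has a forward-invariant region on which, in the supremum norm,
$$\|(\partial_1f_1)^{-1}\|<1,\qquad \|\partial_2f_2\|<1,$$
$$\|\partial_1f_2\,(\partial_1f_1)^{-1}\|\,\|\partial_2f_1\|<(1-\|(\partial_1f_1)^{-1}\|)(1-\|\partial_2f_2\|).$$

\begin{thm}[\cite{Sh81}; \cite{OT}, Theorem 2 and its proof]\label{thm:shil}
Let a smooth family of symmetric systems contain a system with a homoclinic butterfly for which $\nu=1$ and $0<A<2$.
Fix $\theta_1,\theta_2$ with $A/2<\theta_1<\theta_2<\min(1,A)$. Then every sufficiently close system of the family with
\begin{equation}\label{wedge}
\nu<1,\qquad \mu<0,\qquad \theta_1<|\mu|^{1-\nu}<\theta_2
\end{equation}
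has an orientable Lorenz attractor.
\end{thm}

In \cite{OT} the quantities $\mu$ and $1-\nu$ are taken as parameters, but the proof uses only the asymptotics of the return
map, which are uniform in any smooth family. The lower bound in (\ref{wedge}) gives the invariant region, and the upper bound
gives expansion. So we shall not need transversality. It is enough that $\mu$ changes sign along the curve $\nu=1$.
Indeed, $\mu$ then takes all small negative values on each nearby curve $\nu={\rm const}<1$, and the open set (\ref{wedge})
accumulates at the bifurcation point.

\section{Lorenz attractor in systems (\ref{sysB}) and (\ref{sysb})}\label{sect:main}

\subsection{Homoclinic butterfly}

The saddle value vanishes on the curve $\lambda=1/\alpha-\alpha$. We take $0<\alpha\leq1$ and put
$$k=\alpha^{-2},\qquad K=k+1,\qquad \kappa=k-1=K-2.$$
With $\alpha t$ as the new time, system (\ref{sysB}) on this curve becomes
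\begin{equation}\label{main}
\ddot X+\kappa\dot X=kX(1-w),\qquad \dot Z=u-Z,\qquad u=X^2,\quad w=Z+Bu.
\end{equation}
We vary $k\geq1$. Either $B>-1/3$ is fixed, or $B=1/(\beta\sqrt k)$ with $\beta>0$ fixed.

Along the separatrix $\Gamma_+$, while $X>0$, define
$$p=\frac{\dot X}X,\quad q=1-p,\quad g=\dot q,\quad v=\frac uZ,\quad \tau=2q-3+v,\quad \zeta=\frac Zw=\frac1{1+Bv}.$$
Equations (\ref{main}) give
\begin{equation}\label{basic}
\begin{array}{lll}
g=kw-q(K-q),\quad & \dot v=-v\tau,\quad & \dot w=2pw+\tau Z,\\[3pt]
\dot g=k\dot w-(K-2q)g,\quad & \dot\tau=2g-v\tau,\quad & \dot w+w=(1+3B-2Bq)u.
\end{array}
\end{equation}
Near $t=-\infty$ these functions are power series in $e^{2t}$, with $q\to+0$ and
\begin{equation}\label{start}
kw\sim(K+2)q,\quad g\sim2q,\quad \tau\sim\tfrac45q,\quad v\to3,\quad \zeta\to\zeta_0:=\frac1{1+3B}.
\end{equation}
Up to the first zero of $g$, inclusive, (\ref{basic}) implies $\tau>0$. Hence $v$ decreases, $0<v<3$ and $w>0$.
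As $g=kw>0$ at $q=K$, exactly one of the following happens:
\begin{itemize}
\item[(a)] $q$ reaches $K$ in finite time, and $g>0$ up to that moment;
\item[(b)] $g$ vanishes before $q$ reaches $K$;
\item[(c)] $g>0$ and $q<K$ for all $t$.
\end{itemize}

\begin{lem}\label{lem:hom}
In case {\rm(c)} we have $k>1$, $q(+\infty)=K$, and the separatrices form a homoclinic butterfly.
There is a value of $k$ at which {\rm(c)} holds and $\mu$ changes sign.
\end{lem}

{\bf Proof.} Case (a) is an open condition on $(k,B)$. To see that (b) is open too, consider the first zero of $g$.
There $\dot g=k\dot w\leq0$, so $p<0$ by (\ref{basic}). If $\dot w=0$, then $\ddot g=k\ddot w=2kpw<0$, which contradicts
the positivity of $g$ at earlier times. So the zero is simple.

At $k=1$ the function $\dot X^2-u+uZ+Bu^2/2-Z^2/2$ has derivative $\dot Z^2$. Thus it is positive on $\Gamma_+$, and there is no
loop. Its positivity reads $g>Z(1+Bv^2)/(2v)$. This excludes (b) for $B\geq0$. It does so for $B<0$ as well, because at the first
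zero of $g$ we would have $\dot Z=\dot w-2Bpu<0$, that is, $v<1$.

While $g>0$ and $p>0$, we have $\ddot X\leq kX(1-(B+\frac13)X^2)$, whence $u\leq6/(1+3B)$. Once $p<0$, the function $u$ decreases.
So $u$, $Z$ and $w$ are bounded uniformly in $k$ as long as $g>0$. Passing $q=K/2$ requires $w>K^2/(4k)$, which is therefore
impossible for large $k$.

Suppose now that (c) holds and $q<1$ for all $t$. Then $u$ and $Z$ increase to $u_*=1/(1+B)$. The ratio $w/u=B+1/v$ increases
to $1/u_*$, and $g>0$ gives $w>q$. Hence $p>1-w>1-u/u_*$, and $\dot u=2pu$ yields $u_*-u=O(e^{-2t})$.
On the other hand, $\dot Z<u_*-Z$ gives $u_*-Z\geq{\rm const}\cdot e^{-t}$. Then
$$p>1-w=(u_*-Z)+B(u_*-u)\geq{\rm const}\cdot e^{-t}$$
for large $t$, which is incompatible with $u_*-u=O(e^{-2t})$. Thus $q(+\infty)>1$ in case (c), so $u,Z\to0$ and $q\to K$.
We get a loop, so $k>1$. Since $e^tZ$ increases and $X,\dot X=O(e^{-kt})$, the loop is tangent to the $Z$-axis.

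It follows that (a) holds at $k=1$, that (b) holds for large $k$, and that the values of type (c) form a non-empty compact set.
For $k$ near such a value, $g>0$ until $\Gamma_+$ has entered a small neighbourhood of $O$ with $K-q$ and $v$ small.
In case (a), $q$ then blows up, so $X$ changes sign, and $\mu<0$. In case (b), $v$ stays small and $\dot w<0$ as long as $q>3/2$.
Hence $g$ stays negative after its zero until $q<3/2$. Since $w$ is small, $q$ goes on to small values, and the orbit leaves the
neighbourhood with $X>0$. So $\mu>0$.

Locally, then, the values of type (c) are the zeros of $\mu(k)$. This function is analytic, because the local invariant manifolds
of $O$ depend analytically on the parameters. So the set of accumulation points of such values is both open and closed in
$(1,\infty)$, and being bounded it is empty. There are finitely many values of type (c), and one of them separates type (a)
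from type (b). $\Box$

\medskip
From now on we consider an arbitrary loop of type (c); in particular $K>2$.

\subsection{The shape of the loop}

In this subsection $B\geq0$. On the loop put
$$x=\frac qK\in(0,1),\qquad C=\frac g{q(1-x)},\qquad \Omega=1+\frac{\dot w}w=3-2q+\tau\zeta .$$
Then $\dot x=Cx(1-x)$ and $kw=(K+C)q(1-x)$. By (\ref{start}), $C\to2$ and $\Omega\to3$ as $x\to0$. As $t\to+\infty$ we have
$w\sim{\rm const}\cdot e^{-t}$, so both $K-q$ and $g$ are equivalent to $kw/(K+1)$. Thus $C\to1$ as $x\to1$.

By (\ref{basic}), $\Omega$ has the sign of $x_*-x$, where $x_*=(1+3B)/(2BK)\in(0,+\infty]$, and
\begin{equation}\label{COm}
C_x=\frac{K+C}{x(1-x)}\Big(\frac{\Omega-1}C-1+2x\Big),\qquad
\frac{\Omega_x}\Omega=-\frac{\Omega-3+2Kx}{Cx(1-x)}-\frac1{x_*-x}.
\end{equation}

\begin{lem}\label{lem:shape}
If $B\geq0$, then $2-x\leq C\leq2$ and $K<9/2$.
\end{lem}

{\bf Proof.} Take $\hat C=2$ or $\hat C=2-x$, and define $\hat\Omega$ by the first equation in (\ref{COm}). The pair
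$(\hat C,\hat\Omega)$ satisfies the second equation with $1/(x_*-x)$ replaced by some function $f(x)$. Let $J$ be the initial
interval on which $\Omega$ and $\hat\Omega$ are positive. On $J$ the differences $\varphi=C-\hat C$ and
$\chi=\ln(\Omega/\hat\Omega)$ solve a linear system
$$\varphi_x=a_{11}\varphi+a_{12}\chi,\qquad \chi_x=a_{21}\varphi+a_{22}\chi+F,\qquad F=f-\frac1{x_*-x},$$
where $a_{12}>0$ and $a_{21}=\tau\zeta/(C\hat Cx(1-x))>0$. Its transition matrices therefore have positive entries.
As $x\to0$, we have $\varphi,\chi\to0$, and $x(a_{ij})$ tends to a triangular matrix with diagonal entries $-(K+2)/2$ and $-3/2$.
So variation of constants may be started at $x=0$. We obtain two rules, which also hold with all signs reversed.
\begin{itemize}
\item If $F>0$ on $(0,x_1)$, then $\varphi>0$ and $\chi>0$ there.
\item If $F>0$ to the right of $x_2$, and an interval where $\varphi>0$ begins at $x_2$, then $\varphi>0$ and $\chi>0$ on the
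rest of $J$. (For $x_2>0$ note that $\varphi(x_2)=0$ and $\varphi_x(x_2)\geq0$, so $\chi(x_2)\geq0$.)
\end{itemize}

{\em Upper bound.} For $\hat C=2$ we have $\hat\Omega=3-4x$ and
$$F=\frac1{3/4-x}-\frac1{x_*-x}-\frac\kappa{1-x}.$$
If $x_*\leq3/4$, then $F<0$ on $J$. If $x_*>3/4$, then $(1-x)F$ increases on $J$, so $F$ can change sign only from minus to plus.

Suppose that $C>2$ on a maximal interval $(x_2,x_3)$. Then $x_3<1$ and $\Omega(x_3)\leq3-4x_3$. By the two rules $x_3\notin J$,
so $x_3\geq x_*$. At the point $\max(x_2,x_*)$ we have $\Omega\geq3-4x$. If $x_2\geq x_*$, this follows from $C_x(x_2)\geq0$.
If $x_2<x_*$, the first rule forces $x_*>3/4$, and the inequality is strict. Now $\Omega-(3-4x)=\tau\zeta-2\kappa x$, and for
$x\geq x_*$
$$\frac d{dt}\ln\frac{\tau\zeta}x=\frac{2g}\tau-\frac gq-\Omega>0,$$
because $\tau<2q$. Hence $\Omega(x_3)>3-4x_3$, a contradiction.

{\em Lower bound.} For $\hat C=2-x$ we have
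$$\hat\Omega=\frac{(1-x)\big(3x^2-(2K+9)x+3K+6\big)}{K+2-x}.$$
The quadratic factor equals $\kappa/3$ at $x=4/3$ and $-K$ at $x=2$, so its roots $r_1,r_2$ are real and exceed $4/3$. Further,
$$F=\frac{2K-1}{2-x}+\frac1{r_1-x}+\frac1{r_2-x}-\frac{2\kappa}{1-x}-\frac1{x_*-x}.$$
Multiply by $4/3-x$. The three middle terms become decreasing functions. The derivatives of the first and last terms are at most
$-2/(2-x)^2$ and $1/(4(4/3-x))$, and the sum of these is negative on $[0,1]$. So $F$ can change sign only from plus to minus.

Suppose that an interval where $C<2-x$ begins at $x_2$. Let $\hat g,\hat w$ correspond to $\hat C$. Then
$w\Omega\leq\hat w\hat\Omega$ on $(x_2,1)$: on $J$ this follows from the two rules, and outside $J$ from $\Omega\leq0$.
By (\ref{basic}),
$$gg_q=kw\Omega-q(K-q)+(2q-K-1)g,$$
and the same equation holds for the functions with hats. Hence
$$(\hat g^2-g^2)_q\geq2(2q-K-1)(\hat g-g).$$
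So $\hat g^2-g^2$ stays positive, and it increases near $q=K$. This is impossible, as $g$ and $\hat g$ vanish at $q=K$.

Finally, the lower bound and the first rule imply $F(0)\geq0$. Therefore
$\frac72-K+\frac{2K+9}{3K+6}\geq0$, which gives $K<9/2$. $\Box$

\medskip
A lower bound for $g$ gives one for $v$. Decimal coefficients in the formulas below are exact.

\begin{lem}\label{lem:v}
Let $K_1>0$, $0\leq c\leq1$ and $d$ be such that $e_0+e_1s+e_2s^2\geq0$ on $[0,1]$, where
$$e_0=1.2K_1(0.8K_1-2-c)-7d,$$
$$e_1=1.2K_1c+d(4+2c+0.4K_1),\qquad e_2=-d(2c+d).$$
Put $s=q/K_1$. If $g\geq\hat g:=q(1-s)(2-cs)$ for $0<s<s_1$, where $s_1\leq1$, then on the same interval
$$v\geq\hat v:=3-1.2K_1s+ds^2.$$
\end{lem}

{\bf Proof.} We have $\hat gv_q+v(2q-3+v)\geq0$, whereas
$$\hat g\hat v_q+\hat v(2q-3+\hat v)=-s^2(e_0+e_1s+e_2s^2)\leq0.$$
Thus $\hat g(v-\hat v)_q\geq-(v+\hat v+2q-3)(v-\hat v)$. The factor $v+\hat v+2q-3$ is positive near $q=0$, where
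$v-\hat v\to0$, and the claim follows. $\Box$

\medskip
The next lemma says that a loop with small $K$ can exist only for large $B$.

\begin{lem}\label{lem:KB}
Let $B\geq0$ and $K\leq K_1$, where $K_1\in\{2.25,\,2.5\}\cup[2.7,\,3.5]$. Then $\zeta_0<\frac23(K_1-2)$.
\end{lem}

{\bf Proof.} Put $\kappa_1=K_1-2$ and define $B_1$ by $1+3B_1=3/(2\kappa_1)$. Suppose that $B\leq B_1$. Choose constants as follows.
$$\begin{array}{c|ccc}
K_1 & c & d & \rho\\ \hline
2.25 & 1/4 & -0.3 & 2/5\\
2.5 & 1/3 & -0.15 & 1/3\\
3.5-h,\ \ 0\leq h\leq0.8 & \ 1/6+3h/8\ & \ 0.37-0.75h\ & 1/3
\end{array}$$
The condition on $(e_0,e_1,e_2)$ in Lemma~\ref{lem:v} holds. In the first two rows this triple is $(0.885,-0.945,0.06)$ and
$(0.05,0.15,0.0775)$. In the third row $e_0=0.07-0.445h+1.41h^2>0$ and $e_1>2.82-2.8h-0.72h^2>0$; also $e_2\geq0$ if $d\leq0$,
and $e_1>4d>-e_2$ if $d>0$.

We shall show that $g>\hat g$ for $0<q<K$. This is a contradiction, because $g\sim K-q$ as $q\to K$, while
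$\hat g(K)>0$ if $K<K_1$ and $\hat g\sim(2-c)(K-q)$ if $K=K_1$.

By (\ref{basic}),
\begin{equation}\label{ggq}
gg_q=(2p+\tau\zeta)\big(g+q(K-q)\big)-(K-2q)g.
\end{equation}
The function $\hat g$ solves this equation with $K$ replaced by $K_1$ and $\tau\zeta$ replaced by $s\Lambda$, where
$$\Lambda=2\kappa_1-c+2cs-c(1-s)\frac{2-cs}{K_1+2-cs}\;\leq\;\bar\Lambda:=2\kappa_1-c+2cs-\rho c(1-s).$$
We claim that on $[0,1]$
\begin{equation}\label{Delta}
\Delta:=0.8K_1+ds-(1+B_1\hat v)\bar\Lambda>0,\qquad 2K_1\geq(1+3B_1)\bar\Lambda.
\end{equation}

Assume this for the moment. The expression $\tau-(1+B_1v)s\bar\Lambda$ is affine in $v$. By (\ref{Delta}) it is positive at
$v=\hat v$ and non-negative at $v=3$. So $\tau\zeta>s\Lambda$ whenever $v\geq\hat v$.

Near $q=0$, equation (\ref{ggq}) gives $g=2q-g_2q^2+\dots$ with
$$(K+4)g_2=(K+2)(2-0.8\zeta_0)-2.$$
This coefficient increases with $K$ and decreases with $\zeta_0$. For $\hat g$ the same formula holds with $K_1$ in place of $K$
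and $\Lambda(0)/K_1<0.8\zeta_0$ in place of $0.8\zeta_0$. Hence $g>\hat g$ for small $q$.

At a first point where $g=\hat g$, we have $v\geq\hat v$ by Lemma~\ref{lem:v}. Replacing $\tau\zeta$ by $s\Lambda$ strictly
decreases the right-hand side of (\ref{ggq}). Replacing then $K$ by $K_1$ does not increase it, since
$2p+s\Lambda\leq(2-cs)(1-2s)\leq\hat g/q$. So $g_q>\hat g_q$ at this point, which is impossible.

It remains to check (\ref{Delta}). The second inequality amounts to $\kappa_1(2\kappa_1+1)\geq3c/2$, which holds in each row.
In the first row, using $s^3\geq s^2-s/4$,
$$\Delta=0.9-3.225s+2.775s^2+0.3s^3\geq0.9-3.3s+3.075s^2>0.$$
In the second row $9\Delta=3-12.35s+14.5s^2+0.7s^3>0$. In the third row $3\kappa_1\Delta=D_0+D_1s+D_2s^2+D_3s^3$, where
$$\begin{array}{ll}
D_0=\frac1{10}-\frac34h+\frac{12}5h^2>0,\quad & D_1=-\frac{17}{200}+\frac{3893}{1200}h-\frac{139}{12}h^2+3h^3,\\[5pt]
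D_2=\frac{109}{180}h+\frac{373}{60}h^2-\frac{117}{40}h^3,\quad & D_3=-\frac73hcd\geq-0.03.
\end{array}$$
For $h\leq1/4$ we have $D_0+D_1>0$ and $D_2\geq|D_3|$, so $\Delta>0$. For $1/4\leq h\leq0.8$ we have
$$D_1+3.3D_0>3(h-0.69)^2(h+0.159)\geq0,$$
$$D_2-0.03-2.75D_0>-0.305+2.66h-0.39h^2-2.925h^3>0;$$
the last cubic is concave and is positive at both ends of the interval. Therefore
$3\kappa_1\Delta\geq D_0(1-3.3s+2.75s^2)>0$. $\Box$

\subsection{The separatrix value}

Let $B>-1/3$ again. For two solutions $(X_i,Z_i)$, $i=1,2$, of the variational equation of (\ref{main}), put
$a=X_1Z_2-X_2Z_1$ and $m=(\dot X_1X_2-X_1\dot X_2)/k$. In the coordinates $(a,\dot a,m)$ the equation for bivectors is
\begin{equation}\label{area}
\ddot a+K\dot a+k(Z+3Bu)a=2kXm,\qquad \dot m+\kappa m=Xa.
\end{equation}
We need the solution with $(a,\dot a,m)\to(1,0,0)$ as $t\to-\infty$. It tends to $(A,0,0)$ as $t\to+\infty$. Define
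$$N=m/X,\qquad n=kZN,\qquad R=n-\tfrac12(\dot a+qa).$$
Then (\ref{area}) and (\ref{basic}) give
\begin{equation}\label{nR}
\dot a=2n-2R-qa,\quad \dot n=(v-K+q)n+kZa,\quad \dot R=-(K-q)R+kwa,
\end{equation}
and $N\to1/k$, $n\sim Z$, $R\sim q$ as $t\to-\infty$. The function $\tau n+2pR-ga$ solves the equation
$\dot y=-(K-q)y$ and is bounded as $t\to-\infty$. So it vanishes:
\begin{equation}\label{con}
ga=\tau n+2pR.
\end{equation}
(This expresses the fact that the bivector is tangent to the flow.)

As $t\to+\infty$, the functions $e^{kt}X$ and $e^tZ$ have positive limits, and $e^{\kappa t}m$ has a finite limit. Hence $n$ and $R$
converge. In the limit $n-R=KA/2$, and $(2k-1)n=2kR$ by (\ref{con}). Therefore
\begin{equation}\label{lim}
n(+\infty)=kKA,\qquad R(+\infty)=\tfrac12K(2K-3)A.
\end{equation}

\begin{lem}\label{lem:pos}
For every $B>-1/3$ we have $n>0$ for all $t$, and $A>0$. If $B\leq0$, then also $\dot a+qa>0$ and $a>0$.
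\end{lem}

{\bf Proof.} By (\ref{nR}), $n$ and $R$ are positive up to the first zero of $a$, inclusive. By (\ref{con}), such a zero cannot
occur while $p\geq0$. So at the first zero of $n$, if there is one,
\begin{equation}\label{zero}
p<0,\qquad a\leq0,\qquad R=ga/(2p)\geq0.
\end{equation}

Suppose first that $1+3B\geq2BK$, so that $\Omega=1+\dot w/w>0$ on the whole loop. The function $L_1=n/\zeta-R$ satisfies
$$\dot L_1+(K-q)L_1=\Omega n/\zeta.$$
It is thus positive up to the first zero of $n$, inclusive, which contradicts (\ref{zero}). Hence $n>0$ and $L_1>0$ for all $t$.
Since $K-q$ is integrable at $+\infty$, we get $KA/2=L_1(+\infty)>0$. If $B\leq0$, then $\zeta\geq1$, so $\dot a+qa\geq2L_1>0$,
and $a>0$.

Now let $1+3B<2BK$. Then $B>0$ and $2\zeta_0<2-3/K$. Put $L_2=(K+\kappa q)N-2R-pa$. We have $L_2(-\infty)=1/k$, and
(\ref{nR}), (\ref{con}) give
$$\dot L_2+(K-q)L_2=(K+\kappa q+\kappa g-k\dot Z)N.$$
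The bracket on the right is positive. Indeed, $\dot Z=(v-1)\zeta w\leq2\zeta_0w$, so
$$\frac{k\dot Z}{Kx(1-x)}<\Big(2-\frac3K\Big)(K+C)\leq4+\kappa+\kappa C\leq\frac{K+\kappa q+\kappa g}{Kx(1-x)};$$
by Lemma~\ref{lem:shape} it suffices to check the middle inequality at $C=1$ and $C=2$. Conditions (\ref{zero}) would give
$L_2\leq0$. So $n>0$ for all $t$, whence $A\geq0$ and $\liminf_{t\to+\infty}L_2>0$. If $A=0$, then $e^{\kappa t}m\to0$ by
(\ref{lim}). In that case $e^{\kappa t}m=-\int_t^\infty e^{\kappa t'}Xa\,dt'=o(e^{-t})$, so $N\to0$ and $L_2\to0$,
a contradiction. $\Box$

\begin{lem}\label{lem:up}
If $B\geq0$, then $A<2$.
\end{lem}

{\bf Proof.} Put
$$b=R/q,\qquad \ell=(1-x)a+xb,\qquad z=n/R.$$
Both $b$ and $\ell$ tend to $1$ as $t\to-\infty$. While $R>0$, equations (\ref{nR}) and (\ref{con}) give
\begin{equation}\label{bl}
\dot b=(K+C)(\ell-b),\qquad \frac{d\ell}{dq}=\frac{2z-3}C\,b,
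\end{equation}
\begin{equation}\label{ric}
\dot z=vz-\Big(1+\frac KC\Big)(z-\zeta)(\tau z+2p),\qquad z(-\infty)=\zeta_0\frac{K+2}{K-1}.
\end{equation}
By (\ref{lim}), we have to prove that
\begin{equation}\label{goal}
\ln b(+\infty)<\ln(2K-3).
\end{equation}
We shall find an upper barrier $\bar z$ for $z$. Since $n>0$, this also shows that $R$ never vanishes. By (\ref{bl}),
wherever $\bar z\geq3/2$, the function $M=\max(b,\ell)$ then satisfies
\begin{equation}\label{grow}
\frac{d\ln M}{dq}\leq\frac{2\bar z-3}{C}\leq\frac{2\bar z-3}{2-x}.
\end{equation}

\medskip
{\em Case I: $2.7\leq K<4.5$.} Write $W=kw/q=(K+C)(1-x)$. By (\ref{con}), $a/b=(\tau z+2p)q/g$. Using this to eliminate $v$
from (\ref{ric}), we get
\begin{equation}\label{ric2}
\dot z=1+(3-2q)(z-1)-\frac ab\Big(W(z-\zeta)-\frac gq\Big).
\end{equation}
Note that $a/b\geq1$ exactly when $z\geq z_1:=(g/q-2p)/\tau$. From (\ref{basic}),
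\begin{equation}\label{z1}
\dot z_1=1+(3-2q)(z_1-1)-\Big(W(z_1-\zeta)-\frac gq\Big)-(2z_1-3)\frac g\tau,
\end{equation}
and $z_1(-\infty)=\big((K+2)\zeta_0+\frac{15}2\big)/(K+4)$ lies between $z(-\infty)$ and $3/2$.

Let $\bar z=1+y(x)\geq3/2$ start above $z(-\infty)$ and above $3/2$. Put $\eta=1-\zeta$, and suppose that
\begin{equation}\label{P}
\begin{array}{rl}
{\cal P}:=&\dot y-1-(3-2q)y+W(\bar z-\zeta)-g/q\\[3pt]
=&(2K-3)y-1+(1-x)\big[K(\eta-y)+C(\eta+y-1+xy_x)\big]>0.
\end{array}
\end{equation}
Then (\ref{z1}) shows that $z_1$ never reaches $\bar z$. So at a point where $z=\bar z$ we would have $a/b\geq1$. Also
$W(\bar z-\zeta)\geq W/2\geq g/q$, and (\ref{ric2}) gives $\dot z<\dot y$. Thus $z$ never reaches $\bar z$ either.

With $h=\max(0,\,3.5-K)\in[0,0.8]$, we take
$$y=\max(\tfrac12,\tilde y),\qquad \tilde y=1.25-0.8h-(0.9-1.4h)x.$$
By Lemma~\ref{lem:KB} and $\zeta_0\leq1$, we have $\zeta_0\leq1-2h/3$. Hence $z(-\infty)\leq2.2-0.8h<\bar z(0)$, and also
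$\bar z(0)>3/2$.

Let us check (\ref{P}) for $y=\tilde y$ and $K\leq3.5$. First, $v\geq3-(K+\frac34)x$. This follows from $C\geq2-x$ exactly as in
Lemma~\ref{lem:v}; the required inequality is
$$(\tfrac{15}4-K)\big(1-(K+\tfrac34)x\big)+(K+\tfrac34)x^2\geq0,$$
and it holds because $(K+\frac34)(\frac{15}4-K)<4$. Therefore
$$\eta\geq(1-\zeta_0)\frac v3\geq\frac{2h}3\Big(1-\frac{4.25-h}3x\Big).$$
As ${\cal P}$ increases with $\eta$, we may replace $\eta$ by this bound. Then $\eta+y-1+xy_x$ is affine in $x$, is at most
$1/4$ at $x=0$, and is negative at $x=1$. Since $0\leq2-C\leq x$,
$${\cal P}\geq{\cal P}|_{C=2}-\tfrac14x(1-x)^2\geq{\cal P}|_{C=2}-\tfrac1{27}.$$
Expanding, we find ${\cal P}|_{C=2}=P+Q(x-\frac13)+S(x-\frac13)^2$, where
$$P=\tfrac7{60}-\tfrac{287}{810}h+\tfrac{13}{27}h^2-\tfrac4{81}h^3,\qquad
Q=\tfrac18-\tfrac{139}{270}h-\tfrac{13}{90}h^2-\tfrac2{27}h^3,$$
$$S=\tfrac9{20}+\tfrac{971}{180}h-\tfrac{107}{30}h^2+\tfrac29h^3.$$
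On $[0,0.8]$ the function $Q$ decreases, $S$ increases, and $P$ is convex with its minimum near $h=0.39$. This gives the
following bounds.
$$\begin{array}{c|ccc}
h & P\geq & |Q|\leq & S\geq\\ \hline
{[0,\,0.4]} & 0.048 & 0.125 & 0.45\\
{[0.4,\,0.6]} & 0.048 & 0.26 & 2\\
{[0.6,\,0.8]} & 0.066 & 0.42 & 2
\end{array}$$
In each row $P-Q^2/(4S)>0.039>1/27$, so ${\cal P}>0$. For $K>3.5$ we replace $\eta$ by $0$. The resulting expression increases
with $K$, so it is positive too.

The piece $y=1/2$ occurs only if $K\geq3.25$ and $x\geq5/6$. There ${\cal P}\geq K-\frac52-\frac1{12}(K+2)>0$.
This proves $z<\bar z$.

Now integrate (\ref{grow}). We have
$$\int_0^1\frac{2\tilde y-1}{2-x}\,dx=(1.5-1.6h)\ln2-(1.8-2.8h)(2\ln2-1)\leq0.3444-0.027h.$$
Replacing $\tilde y$ by $y$ adds nothing if $K\leq3.25$, and at most $0.025$ otherwise. So $\ln b(+\infty)$ is at most
$K(0.3444-0.027h)$ for $K\in[2.7,3.25]$, and at most $0.37K$ for $K\in[3.25,4.5]$. These bounds are convex in $K$, and
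$\ln(2K-3)$ is concave. Hence (\ref{goal}) follows from the values at the end points:
$$0.872<\ln2.4,\qquad 1.21<\ln3.5,\qquad 1.67<\ln6.$$

\medskip
{\em Case II: $2<K\leq2.7$.} We use three intervals $[K_0,K_1]$, with the following data.
$$\begin{array}{c|cccc|c}
[K_0,K_1] & B_0 & d & z_0 & D & (e_0,e_1,e_2)\\ \hline
{[2,\,2.25]} & 5/3 & -3/5 & 0.7 & 1.35 & (0.84,\,-1.68,\,0.84)\\
{[2.25,\,2.5]} & 2/3 & -1/2 & 1.15 & 0.8 & (0.26,\,-0.75,\,0.75)\\
{[2.5,\,2.7]} & 3/8 & -3/7 & 1.42 & 0.49 & (0,\,0,\,33/49)
\end{array}$$
By Lemma~\ref{lem:KB}, $B>B_0$, and so $z(-\infty)<z_0$. Put $s=q/K_0$ and $G=1+K_0/2$. By Lemma~\ref{lem:shape},
$1+K/C\geq G$, and $g\geq q(1-s)(2-s)$ for $s<1$. Lemma~\ref{lem:v}, applied with $c=1$ and with $K_0$ in place of $K_1$, gives
$v\geq\hat v=3-1.2K_0s+ds^2$ for $s<1$. We claim that
$$\bar z=z_0+D\min(s,1)$$
is a barrier for (\ref{ric}).

For $s\geq1$ we have $\tau\bar z+2p=v\bar z+(2q-3)(\bar z-1)-1\geq v\bar z$ and $G(\bar z-\zeta)\geq1$. So the right-hand side of
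(\ref{ric}) is non-positive at $z=\bar z$.

For $s<1$ put $\hat\zeta=1/(1+B_0\hat v)$ and $\Pi=(2q-3+\hat v)\bar z+2p$. The function $\bar z-\hat\zeta$ is concave and exceeds
$1/2$ at $s=0$ and $s=1$, so $G(\bar z-\hat\zeta)\geq1$. In the three rows $\Pi$ equals
$$2-2.88s+1.74s^2-0.81s^3,\qquad 2-2.43s+0.865s^2-0.4s^3,$$
$$2-2.16s+\tfrac{13}{35}s^2-0.21s^3.$$
These functions decrease and are positive at $s=1$. It follows that the right-hand side of (\ref{ric}) at $z=\bar z$ is at most
$\hat v\bar z-G(\bar z-\hat\zeta)\Pi$. So it suffices to show that
$$E:=(1+B_0\hat v)\big[Ds(1-s)(2-s)+\bar z(G\Pi-\hat v)\big]-G\Pi>0\quad\mbox{on }[0,1].$$
Write $E=\sum_{i=0}^6c_is^i(1-s)^{6-i}$. The coefficients, rounded down, are
$$\begin{array}{ccccccc}
c_0&c_1&c_2&c_3&c_4&c_5&c_6\\ \hline
0.2&14.34&23.38&11.25&3.63&-0.47&0.10\\
0.06&2.25&3.37&1.27&0.61&0.69&0.38\\
0.02&0.65&1.49&2.16&2.80&2.15&0.68
\end{array}$$
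The only negative one satisfies $c_5^2<4c_4c_6$. Hence $E>0$, and $z\leq\bar z$.

Let $s_0=(3/2-z_0)/D$, which is $16/27$, $7/16$ and $8/49$ in the three rows. On $[0,s_0]$ we have $z\leq3/2$. By (\ref{bl}),
$\ell$ does not increase there, and $\ell\leq b\leq1$. Moreover $\ell_s\leq-K_0D(s_0-s)\ell$, since $C\leq2$. Integrating and
using the convexity of the exponential,
$$\ell\leq l(s):=l_0+(1-l_0)(1-s/s_0)^2,\qquad l_0=\exp(-K_0Ds_0^2/2).$$
Also $K_0(K+C)/g\geq4K_0(\frac1K+\frac12)\geq7.5$, so $b_s\leq7.5(l-b)$. Therefore $b\leq l-l_s/7.5+l_{ss}/7.5^2$ on $[0,s_0]$, and
$$M(s_0)\leq M_0:=\min\Big(1,\;l_0+\frac{2(1-l_0)}{(7.5s_0)^2}\Big).$$
For $s\geq s_0$ we use (\ref{grow}), with $2-x\geq\max(1,2-s)$. This gives
$$\ln b(+\infty)\leq\ln M_0+T+(2z_0+2D-3)(K-K_0),$$
$$T=2DK_0\big[(2-s_0)\ln(2-s_0)-(1-s_0)\big].$$
In the three rows, $\ln M_0$ is at most $-0.414$, $-0.137$, $0$, and $T$ is at most $0.398$, $0.486$, $0.686$.
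The resulting bound is affine in $K$, so we only have to compare it with $\ln(2K-3)$ at $K_0$ and $K_1$:
$$\begin{array}{ll}
-0.016<\ln1,\qquad & 0.259<\ln1.5;\\
0.349<\ln1.5, & 0.574<\ln2;\\
0.686<\ln2, & 0.850<\ln2.4.
\end{array}$$
This proves (\ref{goal}). $\Box$

\medskip
For $B=0$, Lemmas~\ref{lem:shape} and~\ref{lem:KB} give $3.5<K<4.5$. This and the bounds $0<A<2$ agree with the values
$K=3.7243\ldots$ and $A\approx0.626$ computed in \cite{CTZ}.

\subsection{Negative $B$ and the end of the proof}

\begin{lem}\label{lem:neg}
If $B>-1/3$ is sufficiently close to $-1/3$, then $A<1$.
\end{lem}

{\bf Proof.} Consider a sequence of loops with $B\to-1/3$. Put
$$H=\max Z,\qquad I=\int u\,dt=\int Z\,dt,\qquad I_1=\int\dot X^2dt,$$
where the integrals are over $\mathbb R$. Since $g>0$ at $q=K/2$, we have $H\geq\max w>k/4$. If $H$ were bounded along a
subsequence, so would be $k$. But at $B=-1/3$ the separatrix is $X=e^t$, $Z=e^{2t}/3$ for every $k$, and it is unbounded.
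By continuous dependence on parameters, $H\to\infty$.

Multiply the first equation in (\ref{main}) by $\dot X$ and by $X$, and integrate. This gives
$$\int\dot Z^2dt=2\Big(1-\frac1k\Big)I_1,\qquad (1+B)\int Z^2dt=I+\frac{I_1}k-B\int\dot Z^2dt.$$
The function $\ln Z$ is concave, since $\dot Z/Z=v-1$ decreases. So the length of the set $\{Z\geq He^{-\sigma}\}$ is a concave
function of $\sigma\geq0$, which implies $\int Z^2dt\geq HI/2$. Consequently
$$HI/3\leq I+2I_1.$$
As $I_1\leq k^2I$, we get $k\to\infty$. Next, $|\dot Z|\leq2H$, so $I_1\leq\int\dot Z^2dt\leq4H^2$ for $k\geq2$. Hence $I=O(H)$.

By Lemma~\ref{lem:pos}, the functions $r=\dot a/a$ and $\psi=Xm/a$ are defined for all $t$, with $\psi>0$ and $q+r>0$.
By (\ref{area}),
$$\dot r+r^2+Kr=k\big(\dot Z-(1+3B)u+2\psi\big),\qquad \dot\psi=u-(k-2+q+r)\psi.$$
The second equation gives $\int\psi\,dt\leq I/(k-2)$. Suppose that $A\geq1$, that is, $\int r\,dt\geq0$. Then the first equation
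gives $\int r^2dt=O(H)$.

Integrating the first equation up to time $t$, we now get $r+K\ln a=K(Z+o(H))$, uniformly in $t$. Since $r=(\ln a)^\cdot$,
$|\dot Z|\leq2H$ and $K\to\infty$, it follows that $\ln a=Z+o(H)$. The interval $\{Z\geq H/2\}$ has length at most $2I/H=O(1)$,
and the oscillation of $\ln a$ on it is $H/2+o(H)$. So $\int r^2dt\geq{\rm const}\cdot H^2$, a contradiction. $\Box$

\medskip
{\bf Proof of Theorem~\ref{thm:main}.} For a fixed $B>-1/3$, or a fixed $\beta>0$, Lemma~\ref{lem:hom} provides a butterfly with zero
saddle value at which $\mu$ changes sign along the curve $\nu=1$. By Lemma~\ref{lem:pos}, $A>0$. By Lemma~\ref{lem:up}, $A<2$ for
$B\geq0$, and this covers every $\beta>0$. For $B$ close to $-1/3$ we use Lemma~\ref{lem:neg}.

As $B\to-0$, the values of $k$ of type (c) stay bounded. Since cases (a) and (b) are open, these values accumulate only at values
of type (c) for $B=0$. The separatrix value depends continuously on the loop, so $A<2$ for small negative $B$ too.

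In all these cases Theorem~\ref{thm:shil} and the remark after it give the set $V_{LA}$. $\Box$

\section{Discrete Lorenz attractors in H\'enon-like maps}\label{sect:hen}

Consider a smooth family of maps of $\mathbb R^3$ of the form $\bar x=y$, $\bar y=z$,
\begin{equation}\label{henon}
\bar z=(1-\varepsilon_1)x+(1-\varepsilon_2)y-(1+\varepsilon_3)z+a_1y^2+a_2yz+a_3z^2+\dots,
\end{equation}
where the omitted terms are of order at least three. At $\varepsilon=0$ the origin has multipliers $(1,-1,-1)$.
A {\em discrete Lorenz attractor} is the pseudohyperbolic attractor of a map, some iterate of which is the period map of a
small time-periodic perturbation of a flow with a Lorenz attractor \cite{TS08,GGOT13}.

\begin{thm}\label{thm:hen}
If $(a_3-a_1)(a_1-a_2+a_3)>0$, then map $(\ref{henon})$ has a discrete Lorenz attractor for an open set of values of
$\varepsilon$ whose closure contains $0$.
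\end{thm}

The statement is not new. It was put forward in \cite{GGOT13} and proved with computer assistance in \cite{CTZ}. The analytic
result of \cite{OT} concerns the more degenerate case $a_1-a_2+a_3=0$. We repeat the deduction of \cite{GGOT13,CTZ} to record that
it now requires no numerics.

\medskip
{\bf Proof.} We use the normal form of \cite[Lemma 3.1]{GGOT13}, as described in \cite[\S~1.4]{CTZ}. Under the above inequality,
given $\alpha,\lambda>0$, one can let $\varepsilon\to0$ in such a way that a suitable iterate of (\ref{henon}), in rescaled
coordinates, is the period map of an arbitrarily $C^1$-small time-periodic perturbation of the Shimizu--Morioka system with these
$\alpha,\lambda$. Take $(\alpha,\lambda)\in V_{LA}$ from Theorem~\ref{thm:main} with $B=0$. By \cite{TS08}, the absorbing domain
of the Lorenz attractor and its pseudohyperbolicity persist under such perturbations. Both properties are open, which gives an
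open set of values of $\varepsilon$. $\Box$

\end{document}
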